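\documentclass{amsart}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title{A short proof of the generalized Gon\c{c}alves inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a complex polynomial.
Borwein, Mossinghoff, and Vaaler proved two lower bounds for the $L_p$ norm of $F$ on the unit circle in terms of its roots, each of which becomes Gon\c{c}alves' inequality at $p=2$.
We give a short proof of their theorem, in which one algebraic identity and the concavity of $x^{p/2}$ replace all three of their analytic lemmas.
The same proof sharpens the first bound, and a separate argument extends both bounds to $0<p<1$.
\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

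Write $e(t)=e^{2\pi it}$.
For a continuous function $f$ on the unit circle and $0<p<\infty$, put
\[
\norm{f}_p=\left(\int_0^1\abs{f(e(t))}^p\,dt\right)^{1/p},
\qquad
\norm{f}_0=\exp\int_0^1\log\abs{f(e(t))}\,dt.
\]
To a complex polynomial
\begin{equation}\label{eqF}
F(z)=\sum_{n=0}^N a_nz^n=a_N\prod_{n=1}^N(z-\alpha_n)
\end{equation}
of degree $N\geq1$ we attach the two numbers
\begin{equation}\label{eqUV}
u=\abs{a_N}\prod_{n=1}^N\max\{1,\abs{\alpha_n}\},
\qquad
v=\abs{a_N}\prod_{n=1}^N\min\{1,\abs{\alpha_n}\}.
\end{equation}
They satisfy $u>0$, $u\geq v\geq0$, and $uv=\abs{a_0a_N}$.
Jensen's formula identifies $u$ with Mahler's measure $\norm{F}_0$.

Gon\c{c}alves \cite{Goncalves} showed that $\norm{F}_2^2\geq u^2+v^2$.
Borwein, Mossinghoff, and Vaaler \cite[Theorem~1]{BMV} found two versions of this inequality for other exponents.
The first involves the positive constant $B_p$ determined by
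\begin{equation}\label{eqBp}
2B_p^p=\norm{1-z}_p^p=\norm{1+z}_p^p.
\end{equation}

\begin{thm}[Borwein, Mossinghoff, and Vaaler]\label{thmMain}
Let $F$, $u$, and $v$ be as in \eqref{eqF} and \eqref{eqUV}.
For $1\leq p\leq2$ we have
\begin{equation}\label{eqMain1}
\norm{F}_p\geq B_p\left(u^p+v^p\right)^{1/p},
\end{equation}
and for $p\geq1$ we have
\begin{equation}\label{eqMain2}
\norm{F}_p\geq u\left(1+\frac{p^2v^2}{4u^2}\right)^{1/p}
=\norm{F}_0\left(1+\frac{p^2\abs{a_0a_N}^2}{4\norm{F}_0^4}\right)^{1/p}.
\end{equation}
\end{thm}

The proof in \cite{BMV} reduces both inequalities to the binomial $u+vz$, and most of its length goes to the binomial case of \eqref{eqMain1}.
That case rests on three lemmas: a limit formula for the Poisson kernel, the differentiability of $r\mapsto\norm{1-r^{1/p}z}_p^p$ across the singular point $r=1$, and a tangent line bound obtained from series expansions on each side of that point.

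In this note we show that none of these lemmas is needed.
After scaling, $\abs{u+vz}^2$ is a convex combination of $\abs{1+z}^2$ and $\abs{1-z}^2$ on the unit circle, so the binomial case of \eqref{eqMain1} follows at once from concavity.
The ideas in the remaining steps are those of \cite{BMV}, and we prove these steps in full, in shortened form.
The concavity argument gives more than \eqref{eqMain1}, and with a different reduction to the binomial it also covers exponents below~$1$.

\begin{thm}\label{thmStrong}
Inequality \eqref{eqMain2} holds for every $p>0$, and for $0<p\leq2$ we have
\begin{equation}\label{eqStrong}
\norm{F}_p\geq 2^{1/p}B_p\left(\frac{u^2+v^2}{2}\right)^{1/2}\geq B_p\left(u^p+v^p\right)^{1/p}.
\end{equation}
\end{thm}

The polynomial $z^N-1$ gives equality throughout \eqref{eqStrong}.
The second inequality is strict when $p<2$ and $u\neq v$, so the first then improves on \eqref{eqMain1}.

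Some related work should be mentioned.
For binomials, the first inequality in \eqref{eqStrong} is the sharp Khinchin inequality for two Steinhaus variables, and we claim no priority for that special case.
Pairing $z$ with $-z$ and appealing to concavity is a familiar device in that subject; it occurs, for instance, in the inductive argument of \cite{RTW}, which follows Nazarov and Podkorytov \cite{NP}.
Our contribution is to observe that this device removes the analytic part of the proof of Theorem~\ref{thmMain}.
The Khinchin inequality for arbitrarily many summands \cite{KK} would not serve, since its constant is too small when $1\leq p<2$.
Likewise, the bound $\norm{u+vz}_p\geq\frac12(u+v)\norm{1+z}_p$ recorded in \cite{GRW} is too weak for \eqref{eqMain1} when $p>1$.

Section~\ref{secBinomials} contains the two estimates for $u+vz$, and section~\ref{secProofs} deduces the theorems from them.

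\section{Lower bounds for binomials}\label{secBinomials}

In this section $u$ and $v$ are any real numbers with $u>0$ and $u\geq v\geq0$.

\begin{lemma}\label{lemConcave}
If $0<p\leq2$, then
\[
\norm{u+vz}_p^p\geq 2B_p^p\left(\frac{u^2+v^2}{2}\right)^{p/2}\geq B_p^p\left(u^p+v^p\right).
\]
\end{lemma}

\begin{proof}
The function $x\mapsto x^{p/2}$ is concave on $[0,\infty)$, which gives the second inequality.
For the first, scale so that $u^2+v^2=2$.
Then $0\leq uv\leq1$, and for $\abs{z}=1$ we have
\[
\abs{u+vz}^2=\frac{1+uv}{2}\abs{1+z}^2+\frac{1-uv}{2}\abs{1-z}^2,
\]
because both sides equal $2+2uv\operatorname{Re}z$.
By the same concavity,
\[
\abs{u+vz}^p\geq\frac{1+uv}{2}\abs{1+z}^p+\frac{1-uv}{2}\abs{1-z}^p.
\]
The right side has mean value $2B_p^p$ on the circle, by \eqref{eqBp}.
\end{proof}

The next estimate is \cite[Corollary~5]{BMV}, and we use the same auxiliary function.

\begin{lemma}\label{lemBessel}
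If $p>0$, then
\[
\norm{u+vz}_p^p\geq u^p\left(1+\frac{p^2v^2}{4u^2}\right).
\]
\end{lemma}

\begin{proof}
Since $v/u\leq1$, the principal branch
\[
h(z)=\left(1+\frac{v}{u}z\right)^{p/2}=1+\frac{pv}{2u}z+\cdots
\]
is analytic for $\abs{z}<1$ and continuous for $\abs{z}\leq1$.
Its Taylor coefficients are therefore its Fourier coefficients on the circle, and Bessel's inequality gives
$\norm{u+vz}_p^p=u^p\norm{h}_2^2\geq u^p\bigl(1+p^2v^2/(4u^2)\bigr)$.
\end{proof}

\section{Proofs of the theorems}\label{secProofs}

By Lemmas~\ref{lemConcave} and~\ref{lemBessel}, it suffices to show that
\begin{equation}\label{eqReduce}
\norm{F}_p\geq\norm{u+vz}_p,
\end{equation}
for $p\geq1$ in the case of Theorem~\ref{thmMain} and for $p>0$ in the case of Theorem~\ref{thmStrong}.
For the former we reflect roots in the unit circle and average over rotations, as in \cite{BMV}.
The reflection was used earlier for $p=2$ by Ostrowski \cite{Ostrowski} and Mignotte \cite{Mignotte}.

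\begin{proof}[Proof of Theorem~\ref{thmMain}]
Put
\begin{equation}\label{eqG}
G(z)=a_N\prod_{\abs{\alpha_n}>1}(z-\alpha_n)\prod_{\abs{\alpha_n}\leq1}(1-\overline{\alpha_n}z)=\sum_{n=0}^N b_nz^n.
\end{equation}
Then $\abs{b_0}=u$ and $\abs{b_N}=v$.
On the unit circle $\abs{1-\overline{\alpha}z}=\abs{z-\alpha}$, so $\abs{G}=\abs{F}$ there.
Rotations preserve the $L_p$ norm, so for $p\geq1$ the triangle inequality yields
\[
\norm{F}_p=\norm{G}_p\geq\norm{\frac1N\sum_{k=1}^N G\bigl(e(k/N)z\bigr)}_p=\norm{b_0+b_Nz^N}_p=\norm{u+vz}_p.
\]
The last step holds because $z\mapsto\omega z^N$ preserves normalized arc length measure when $\abs{\omega}=1$.
This proves \eqref{eqReduce}.
\end{proof}

The proof of Theorem~\ref{thmMain} is now complete, and we turn to the extension.
For $p<1$ the triangle inequality is not available, but the bound $\norm{G}_p\geq\norm{b_0+b_Nz}_p$ is known to persist, as a consequence of a theorem of Arestov \cite{Arestov}; see \cite[Theorem~1.1]{GRW}.
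We derive it directly from Jensen's formula, borrowing Arestov's method of passing from $\log$ to $\log^+=\max\{0,\log\}$ and then to powers.
The case $s=\abs{b_0}=\abs{b_N}=1$ of \eqref{eqLogPlus} below appears in work of Dubickas and Pritsker \cite{DP}.

\begin{proof}[Proof of Theorem~\ref{thmStrong}]
Let $p>0$.
If $v=0$, then \eqref{eqReduce} reads $\norm{F}_p\geq\norm{F}_0$, which is the inequality between the arithmetic and geometric means of $\abs{F}^p$.
Assume that $v>0$, so that the polynomial $G$ in \eqref{eqG} has degree $N$, and put $H(z)=b_0+b_Nz$.
The formula for $u$ in \eqref{eqUV} shows that Mahler's measure of a polynomial is at least the larger of the moduli of its constant and leading coefficients, with equality in degree one.
Hence
\[
\norm{G-w}_0\geq\max\{\abs{b_0-w},\abs{b_N}\}=\norm{H-w}_0
\]
for every complex number $w$.
Set $w=se(\theta)$ with $s>0$, take logarithms, and integrate over $0\leq\theta\leq1$.
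The integrands in the resulting double integrals are bounded above, so we may integrate in $\theta$ first.
Since Jensen's formula gives
\[
\int_0^1\log\abs{x-se(\theta)}\,d\theta=\log s+\log^+\frac{\abs{x}}{s}
\]
for complex $x$, we obtain
\begin{equation}\label{eqLogPlus}
\int_0^1\log^+\frac{\abs{G(e(t))}}{s}\,dt\geq\int_0^1\log^+\frac{\abs{H(e(t))}}{s}\,dt.
\end{equation}
Now multiply by $p^2s^{p-1}$ and integrate over $s>0$.
By Tonelli's theorem and the identity
\[
p^2\int_0^\infty s^{p-1}\log^+\frac{\abs{x}}{s}\,ds=p^2\abs{x}^p\int_0^1y^{p-1}\log\frac1y\,dy=\abs{x}^p,
\]
the result is $\norm{G}_p^p\geq\norm{H}_p^p$.
As $\norm{G}_p=\norm{F}_p$ and $\norm{H}_p=\norm{u+vz}_p$, this is \eqref{eqReduce}.
\end{proof}

Finally, the coefficient bounds of \cite[Theorem~2]{BMV} follow from the same two lemmas.
Suppose that $0\leq L<M\leq N$ and that $K=M-L$ exceeds both $L$ and $N-M$.
Then $L$ and $M$ are the only integers in $[0,N]$ congruent to $L$ modulo $K$, so
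\[
\frac1K\sum_{k=1}^K e(-kL/K)F\bigl(e(k/K)z\bigr)=a_Lz^L+a_Mz^M.
\]
Thus \eqref{eqReduce} also holds for $1\leq p\leq\infty$ with $u$ and $v$ replaced by the larger and the smaller of $\abs{a_L}$ and $\abs{a_M}$.
The case $p=\infty$ is $\norm{F}_\infty\geq\abs{a_L}+\abs{a_M}$, and Lemmas~\ref{lemConcave} and~\ref{lemBessel} supply the bounds for finite $p$ whenever these coefficients are not both zero.

\end{document}
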